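\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{quest}[thm]{Questions}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\K{{\mathcal K}}
\def\V{{\mathcal V}}
\def\X{{\mathcal X}}
\def\O{{\mathcal O}}
\def\M{{\rm M}}
\def\kk{\Bbbk}
\def\td{\operatorname{td}}
\def\Cliff{\operatorname{Cliff}}
\def\gon{\operatorname{gon}}
\def\rk{\operatorname{rk}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Moduli of nodal curves on $K3$ surfaces: all components]{Moduli of nodal curves on $K3$ surfaces:\\ the sharp bound for all components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\V$ be any irreducible component of the universal Severi variety of nodal curves of geometric genus $g$ in $|mL|$, where $(S,L)$ ranges over the primitively polarized $K3$ surfaces of genus $p\ge 3$. We prove that the moduli map $\V\to\M_g$ is generically finite onto its image if $g\ge 34$, whatever $p$ and $m$ are. The bound is optimal. The proof shows that a positive dimensional general fiber would come from an anticanonical pencil on a Fano threefold.
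\end{abstract}

\maketitle

\section{Introduction}

For $p\ge 2$, let $\K_p$ be the $19$--dimensional moduli stack of complex $K3$ surfaces $S$ with a primitive polarization $L$ of degree $2p-2$. The \emph{universal Severi variety} $\V_{p,m,\delta}$ parametrizes the pairs $(S,\Gamma)$, where $\Gamma\in|mL|$ is an irreducible curve whose singularities are exactly $\delta$ nodes. Such a curve has geometric genus
\[
g=m^2(p-1)+1-\delta .
\]
The stack $\V_{p,m,\delta}$ is smooth of pure dimension $19+g$, and its fibers over $\K_p$ have dimension $g$ (see \cite[\S 2]{CFGK}). For $g\ge2$, normalizing $\Gamma$ defines the \emph{moduli map}
\[
\psi:\V_{p,m,\delta}\longrightarrow \M_g .
\]

Ciliberto, Flamini, Galati and Knutsen \cite[Thm.~1.1]{CFGK} proved that $\psi$ is generically finite onto its image on \emph{some} irreducible component in the following cases: $m=1$ and $g\ge15$; $2\le m\le 4$, $p\ge 15$ and $g\ge16$; $m\ge5$, $p\ge7$ and $g\ge 11$. Their component is constructed by degeneration, and for $m\ge2$ it is not known in general whether it is the only one. Here we determine the genera in which generic finiteness holds on \emph{every} component, for all $p\ge3$ and all $m$.

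\begin{thm}\label{thm:main}
$(A)$ If $p\ge3$, $m\ge1$ and $g\ge34$, then $\psi$ is generically finite onto its image on every irreducible component of $\V_{p,m,\delta}$.

$(B)$ The bound is optimal: for $(p,m)=(3,4)$ and each $2\le g\le 33$, the universal Severi variety is non--empty and $\psi$ is generically finite on none of its components.
\end{thm}

Part $(B)$ is elementary and well known. For part $(A)$, what we prove is the following.

\begin{thm}\label{thm:alt}
Let $p\ge2$ and $g\ge34$. If $\psi$ is not generically finite on some component of $\V_{p,m,\delta}$, then $m\ge6$ and the very general $S\in\K_p$ receives a dominant rational map from a $K3$ surface of genus $2$ and Picard number one.
\end{thm}

Karzhemanov and Konovalov \cite{KK} proved that every dominant rational map from a surface with trivial canonical class to a very general projective $K3$ surface is an isomorphism. Hence Theorem \ref{thm:alt} implies Theorem \ref{thm:main}$(A)$. This is our only use of \cite{KK}, and it is not needed for $m\le5$.

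The proof uses no degeneration. An immersion $f:C\to S$ has a \emph{ribbon} $\epsilon\in H^1(C,-2K_C)$, the class of its normal bundle sequence. We study how $\epsilon$ varies along a fiber of $\psi$. If three ribbons are independent, in a strong enough sense, they define a rank four bundle on $C$ with at least $2g-18$ sections. This is ruled out by an estimate of Clifford type and an analysis of the covers of $S$ to which $C$ lifts. Otherwise the fiber is a line in a space of ribbons. The $K3$ surfaces it parametrizes then form a threefold with negative canonical class, and the minimal model program turns them into an anticanonical pencil on a Fano threefold. Counting these pencils gives $g\le33$.

In \S\ref{S:prel} we set up the language of generic curves and study their lifts to covers of $S$. In \S\ref{S:gon} we bound the gonality of $C$ and the degrees of the line subbundles of $f^*T_S$. Ribbons are introduced in \S\ref{S:ribbons}, and the two cases above are treated in \S\ref{S:nonlinear} and \S\ref{S:linear}. The theorems are proved in \S\ref{S:end}.

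For smooth curves the moduli map was studied by Mori and Mukai \cite{MM,Mu} when $m=1$, and by Ciliberto, Lopez and Miranda \cite{CLM} and Ciliberto and Dedieu \cite{CD} when $m\ge2$. Its relation with Fano threefolds is explained in \cite{Be}. The class $\epsilon$ appears in \cite{BM}. Ciliberto, Dedieu and Sernesi \cite{CDS} showed that, for smooth curves of genus at least $11$ and Clifford index at least $3$, the fibers are essentially linear spaces of ribbons and are governed by Fano varieties. Their result is the model for ours, although their method, the extension theory of canonical curves, is not used here.

For nodal curves the study of $\psi$ began in \cite{FKPS}. Kemeny \cite{Ke} obtained results on one component comparable to those of \cite{CFGK}. Halic \cite{Ha} considered all components, under an upper bound on $\delta$ that is linear in $m$ (see also the comments on that paper in \cite{Ke}). Bruno and Lelli-Chiesa \cite{BL} proved that $\V_{p,1,\delta}$ is irreducible for $p\ge5$ and $g\ge4$. So for $m=1$ Theorem \ref{thm:main}$(A)$ also follows from \cite{BL,CFGK}, and the new cases are those with $m\ge2$.

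Our bound is optimal as a bound independent of $p$ and $m$. For a given pair $(p,m)$ we do not settle the lower genera. Nor do we settle the case $p=2$, where generic finiteness fails for $m=6$ and $g=37$ (see \cite{CD}).

\begin{quest}
Let $p\ge13$. Is $\psi$ generically finite on every component for $11\le g\le 33$? Is it dominant on every component for $g\le 11$?
\end{quest}

\subsection*{Terminology and conventions}
We work over $\CC$, and $\M_g$ denotes the moduli stack. Line bundles are often written additively. The letter $\sigma$ denotes a non--zero holomorphic $2$--form on $S$, and $K=K_C$. For an effective divisor $D$ on $C$ we put
\[
c(D)=g-h^0(K-D)=\deg D-h^0(D)+1 .
\]
The Clifford index of $D$ is then $2c(D)-\deg D$. We use the inequality $\gon(C)\le\Cliff(C)+3$ of Coppens and Martens \cite{CM}.

A \emph{field} is always an algebraically closed subfield of $\CC$ of finite transcendence degree; in particular we take the algebraic closure after each adjunction. The smallest field of definition of $S$ is $\kk_S$. A complex point of a variety over $\kk$ is \emph{generic over $\kk$} if it lies on no proper subvariety defined over $\kk$. Transcendence degree is denoted by $\td$.

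\section{Preliminaries}\label{S:prel}

\subsection*{Generic curves}
Let $f:C\to S$ be the normalization of an irreducible nodal curve $\Gamma$ of geometric genus $g\ge2$. We call the pair $(S,f)$ \emph{generic} if $(S,\Gamma)$ is generic over $\overline\QQ$ in a component $\V$ of a universal Severi variety. Then $\operatorname{Pic}(S)=\mathbb ZL$, the field $\kk_S$ has transcendence degree $19$, and $\Gamma$ has transcendence degree $g$ over $\kk_S$. The map $\psi$ is generically finite on $\V$ if and only if the point $[C]\in\M_g$ has transcendence degree $19+g$.

Let $X$ be a smooth projective variety over $\kk$, and let $u:C\to X$ be birational onto its image. The closure over $\kk$ of the Hilbert point of $u(C)$ is a family of curves, whose dimension we denote by $\td(u/\kk)$. A dense open part of this family has a simultaneous normalization. So its tangent space at $u(C)$ embeds in the space of sections of the normal sheaf $N_u$ modulo torsion (cf.\ \cite{DS}). We call the image $U_\kk$ the \emph{characteristic space}. Generic smoothness gives the following facts.

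\begin{itemize}
\item[(i)] One has $\dim U_\kk=\td(u/\kk)$, and $U_{\kk'}\subseteq U_\kk$ if $\kk\subseteq\kk'$.
\item[(ii)] If $U_\kk$ generates a sheaf of rank $\rho$, the smallest subvariety of $X$ defined over $\kk$ and containing $u(C)$ has dimension $\rho+1$.
\item[(iii)] Let $u$ be an immersion, and let $x_1,\dots,x_i\in C$ be algebraically independent over an extension of $\kk$ over which $u$ is defined. Adjoining $u(x_1),\dots,u(x_i)$ to $\kk$ replaces $U_\kk$ by its subspace $U_\kk(-x_1-\dots-x_i)$ of sections vanishing at these points.
\end{itemize}

If $X$ is a surface, then $N_u$ modulo torsion is a subsheaf of $K-u^*K_X$. In particular, an integral curve of geometric genus $h$ on $S$ has transcendence degree at most $h$ over $\kk_S$.

The form $\sigma$ identifies $N_f$ with $K$. If $f':C\to S'$ is a second immersion in a $K3$ surface, the normal bundle of $u=(f,f'):C\to S\times S'$ fits in an exact sequence
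\begin{equation}\label{eq:pair}
0\to T_C\to N_u\to K\oplus K\to0 .
\end{equation}
The kernels of the two projections $N_u\to K$ are $f'^*T_{S'}$ and $f^*T_S$.

\subsection*{Lifts to covers}

\begin{lemma}\label{lem:count}
If a smooth projective surface $Y$ dominates two $K3$ surfaces $S$ and $S'$, and their $2$--forms have proportional pull--backs, then $\kk_S=\kk_{S'}$.
\end{lemma}

\begin{proof}
Both rational transcendental lattices pull back to the smallest rational Hodge substructure of $H^2(Y)$ containing this form, and the intersection forms get multiplied by the degrees. By the Torelli theorem, only countably many $S'$ are related to $S$ in this way. They are permuted by $\operatorname{Aut}(\CC/\kk_S)$, so they are defined over $\kk_S$. The situation is symmetric.
\end{proof}

Let $(S,f)$ be generic. Let $\varphi:Y\to S$ be a generically finite morphism from a smooth projective surface, defined over $\kk\supseteq\kk_S$, and let $u:C\to Y$ be a lift of $f$ with $\td(u/\kk)>0$. Then $D_Y:=u^*\operatorname{div}(\varphi^*\sigma)$ is an effective divisor, and
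\begin{equation}\label{eq:c}
c(D_Y)\le g-\td(u/\kk)\le\td(\kk/\kk_S).
\end{equation}
We will use the fact that a normal finite cover of $S$ is defined over any field $\kk\supseteq\kk_S$ over which its branch curve is defined.

\begin{lemma}\label{lem:surface}
In this situation, either $Y$ is birational to a $K3$ surface of Picard number one, or there is an effective divisor $D\le D_Y$ whose degree $d$ satisfies
\begin{equation}\label{eq:hodge}
d^2\ge\max\{1,c(D)-1\}\,(2g-2-d).
\end{equation}
If $\kk=\kk_S$, then $D_Y=0$ and the first alternative holds.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the minimal model of $Y$, let $R\in|K_\Sigma|$ be the divisor of $\varphi^*\sigma$ on $\Sigma$, and let $D\le D_Y$ be the pull--back of $R$ to $C$. By adjunction, the image $C'$ of $C$ in $\Sigma$ satisfies $C'^2\ge2g-2-d\ge0$.

If $\kappa(\Sigma)=0$, then $K_\Sigma$ is trivial. The transcendental lattice of $S$ has rank $21$ and injects in that of $\Sigma$, so $\Sigma$ is a $K3$ surface of Picard number one. If $\kk=\kk_S$, then \eqref{eq:c} gives $D_Y=0$. Then $K_\Sigma\cdot C'=0$ and $C'^2>0$, so $\kappa(\Sigma)=0$ by the Hodge index theorem. This proves the last assertion.

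Suppose $\kappa(\Sigma)=1$. Since $S$ is not uniruled, the elliptic fibers of $\Sigma$ map to a one--dimensional family of curves of geometric genus one. This family is a component of the locus of such curves, so it is defined over $\kk_S$. The map $\varphi$ factors rationally through a smooth model $Y_0$ of its total space, and so $f$ lifts to $Y_0$. By the last assertion, $Y_0$ is birational to a $K3$ surface of Picard number one. This is absurd, because $Y_0$ has a genus one fibration.

Suppose finally that $\Sigma$ is of general type. Then $H^1(-K_\Sigma)=0$, so $h^0(\O_R)=1$ and $h^1(\O_R)=K_\Sigma^2+1$. Hence the geometric genera of the components of $R$ add up to at most $K_\Sigma^2+1$. Each component of the branch curve of $\varphi$ is rational or is the image of a component of $R$. So the branch curve, and with it the rational map $\Sigma\dashrightarrow S$, is defined over a field of transcendence degree at most $K_\Sigma^2+1$ over $\kk_S$. Over this field $C'$ has transcendence degree at least $g-K_\Sigma^2-1$ and at most $h^0(K-D)$. Thus $K_\Sigma^2\ge c(D)-1$, and \eqref{eq:hodge} follows from the Hodge index inequality $d^2\ge K_\Sigma^2\,C'^2$.
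\end{proof}

\begin{definition}
A generic pair $(S,f)$ is \emph{indecomposable} if every dominant rational map $\Sigma\dashrightarrow S$ from a $K3$ surface through which $f$ factors is birational.
\end{definition}

This property is invariant under $\operatorname{Aut}(\CC)$, so it holds for all generic pairs of a component or for none.

\begin{lemma}\label{lem:red}
For every generic pair $(S,f)$ there are an indecomposable generic pair $(\Sigma,u)$ and a dominant rational map $\varphi:\Sigma\dashrightarrow S$ with $f=\varphi\circ u$.
\end{lemma}

\begin{proof}
Suppose $f=\varphi\circ u$, with $\Sigma$ a $K3$ surface and $\deg\varphi>1$. The branch curve of $\varphi$ consists of images of exceptional curves of a resolution $Y$ of $\varphi$. These are rational, so $\Sigma$, $\varphi$ and $Y$ can be defined over $\kk_S$. By Lemma \ref{lem:surface} we have $D_Y=0$. Hence $\varphi$ is an \'etale morphism near $u(C)$, and $u(C)$ is nodal. By Lemma \ref{lem:count} we have $\kk_\Sigma=\kk_S$, so $(\Sigma,u)$ is generic. The Hodge index theorem on $Y$ gives $\Gamma^2\ge\deg\varphi\cdot u(C)^2>0$, so this step can be repeated only finitely many times.
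\end{proof}

The next lemma produces surfaces to which Lemma \ref{lem:surface} applies.

\begin{lemma}\label{lem:int}
Let $X\to S$ be a morphism of smooth projective varieties over $\kk\supseteq\kk_S$, let $u:C\to X$ be a lift of $f$, and put $U=U_\kk$. Let $M\subset N_u$ be a line subbundle with non--zero image in $N_f$. Assume that $U_1=U\cap H^0(M)$ has dimension $j$ and has codimension at most $j-2$ in $U$. Then $u(C)$ lies on an irreducible surface $Y\subset X$ dominating $S$, defined over a field $\kk'\supseteq\kk$ with $\td(u/\kk')\ge j$. In particular $c(D_{\widetilde Y})\le g-j$ for every desingularization $\widetilde Y$ of $Y$ over $\kk'$.
\end{lemma}

\begin{proof}
Take $x=x_1+\dots+x_{j-2}$, with the $x_i$ algebraically independent over a field of definition of all the data. No non--zero element of $U/U_1\subset H^0(N_u/M)$ vanishes on $x$. Hence $U(-x)=U_1(-x)$, and this space has dimension $2$. Let $\kk_x$ be obtained by adjoining the $u(x_i)$ to $\kk$. By (ii) and (iii), the closure of $u(C)$ over $\kk_x$ is a surface $Y_x$. It dominates $S$, because $M\to N_f$ is non--zero.

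After adjoining one more independent point the characteristic space has dimension $1$, so the closure of $u(C)$ is still $Y_x$. Thus $Y_x$ is unchanged when one of the $x_i$ is replaced by a new independent point, and therefore $Y=Y_x$ does not depend on $x$. The smallest extension $\kk'$ of $\kk$ over which $Y$ is defined lies in every $\kk_x$. By (i), $U_{\kk'}$ contains all the spaces $U_1(-x)$, and these span $U_1$.
\end{proof}

\section{Pencils and line subbundles on a generic curve}\label{S:gon}

\emph{From here to the end of \S\ref{S:linear}, $(S,f)$ is an indecomposable generic pair with $L^2\ge4$ and $g\ge34$.} In particular $S$ has no non--trivial automorphism \cite[Cor.~15.2.12]{Hu}.

We show that a pencil of low degree on $C$, or a line subbundle of $f^*T_S$ of high degree, would extend to $S$. This is in the spirit of the theorems of Green--Lazarsfeld \cite{GL} and of Grauert--M\"ulich. We need the following consequence of Green's duality theorem and $K_{p,1}$ theorem \cite[(2.c.6), (3.c.1)]{Gr}. If $|A|$ is base point free of dimension at least $2$ and does not map $C$ onto a rational normal curve, then $H^0(K)\otimes H^0(A)\to H^0(K+A)$ is surjective.

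\begin{lemma}\label{lem:split}
Let $X\to S$ be a $\PP^1$--bundle defined over $\kk_S$, let $u:C\to X$ be a lift of $f$, and put $B=u^*T_{X/S}$. Assume that
\[
(h^0(K-B)-1)\gon(C)>\deg(K-B)\ge0 .
\]
Then $N_u$ has a line subbundle $M$, with non--zero image in $N_f$, such that
\[
h^0(N_u/M)\le\max\{1,\ \deg B+2-h^0(B)-\Cliff(C)\}.
\]
\end{lemma}

\begin{proof}
The characteristic space of $u$ over $\kk_S$ surjects onto that of $f$, which is $H^0(K)$. Therefore the class in $H^0(2K-B)^*$ of the extension
\[
0\to B\to N_u\to K\to 0
\]
vanishes on the image of $H^0(K)\otimes H^0(K-B)$. Let $\Xi$ be the fixed part of $|K-B|$. By the hypothesis, Green's theorem applies to the moving part, so this image is $H^0(2K-B-\Xi)$. Hence the inclusion $K-\Xi\to K$ lifts to $N_u$. Let $M$ be the saturation of the lift.

Then $N_u/M$ is a subsheaf of $B+\Xi$. By Riemann--Roch, $t:=h^0(B+\Xi)$ equals $h^0(B)+\deg\Xi$. If $t\ge2$, then $B+\Xi$ contributes to the Clifford index, and so $\Cliff(C)\le\deg B+2-h^0(B)-t$.
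\end{proof}

We record an estimate that will be used twice. Let $\widetilde Y\to S$ be a sequence of point blow--ups, with total exceptional divisors $E_i$. Let $e_i\in\{0,1,2\}$ be the multiplicities of the nodal curve $\Gamma$ at the centers, and assume that $e:=\sum e_i=\deg D_{\widetilde Y}$ is at most $16$. Put $q=\sum e_i^2\le2e$. Adjunction gives $\Gamma^2\ge66-e+q$.

Consider a class $aL-\sum\mu_iE_i$ with $a\ge1$, put $x=a^2L^2$ and $y=\sum\mu_i^2$, and assume $y\ge x$. By the Cauchy--Schwarz inequality, its degree on $C$ is at least $\sqrt{x(66-e+q)}-\sqrt{yq}$. This is decreasing in $q$, so
\begin{equation}\label{eq:cs}
aL\cdot\Gamma-\sum\mu_ie_i\ \ge\ \sqrt{x(66+e)}-\sqrt{2ey}.
\end{equation}
The right hand side is decreasing in $e$.

\begin{prop}\label{prop:gon}
One has $\gon(C)\ge16$, hence $\Cliff(C)\ge13$.
\end{prop}

\begin{proof}
Suppose first that $C$ has a hyperelliptic involution $\iota$, and consider $u=(f,f\circ\iota)$ over $\kk_S$. Since $\iota$ acts as $-1$ on $H^0(K)$, the characteristic space consists of sections of the inverse image of the antidiagonal in \eqref{eq:pair}. This bundle has rank $2$, degree $0$ and more than two independent sections, so its sections generate a sheaf of rank one. By (ii), $u(C)$ lies on a surface $Y\subset S\times S$ defined over $\kk_S$ and dominating both factors. By Lemma \ref{lem:surface} and indecomposability, both projections are birational. So $\iota$ is induced by an automorphism of $S$, a contradiction.

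Suppose now that $3\le k:=\gon(C)\le15$. Let $\pi:C\to\PP^1$ have degree $k$, and put $u=(f,\pi):C\to S\times\PP^1$. After composing $\pi$ with a generic automorphism of $\PP^1$ we have $\td(u/\kk_S)\ge g+3$. Here $B=\pi^*\O(2)$, so $h^0(B)\ge3$ and $h^0(K-B)\ge g+2-2k$. The hypothesis of Lemma \ref{lem:split} follows from $(k-2)(g-2k-1)>0$. We obtain $M$ with $h^0(N_u/M)\le k+2\le17$, and Lemma \ref{lem:int} applies with $j\ge g+1-k\ge20$. It gives a surface $Y\subset S\times\PP^1$ with $c(D_{\widetilde Y})\le k-1$.

Put $r=h^0(D_{\widetilde Y})-1$ and $e=\deg D_{\widetilde Y}$. From $\Cliff(C)\ge k-3$ we get $r\le2$ and $e\le k+1\le16$. Inequality \eqref{eq:hodge} would give $d^2\ge50\max\{1,d-3\}$ with $d\le16$, which is false. So $Y\to S$ is birational, and $\pi$ is induced by a pencil without fixed part in some $|aL|$. Its general member is irreducible, by the minimality of $k$.

Take for $\widetilde Y$ the minimal resolution of the base points. The members of the pencil have class $aL-\sum\mu_iE_i$, with $\mu_i\ge1$ and $\sum\mu_i^2=x=a^2L^2$. By \eqref{eq:cs} we have $15\ge\sqrt x\,(\sqrt{82}-\sqrt{32})$, so $x\le18$.

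The general member has geometric genus $h$, where $2h-2=\sum\mu_i$. Two members together have transcendence degree at most $2h$ over $\kk_S$, so the pencil has transcendence degree at most $2h-2$. Since $\widetilde Y$ is defined over the field of the pencil, \eqref{eq:c} gives $e-r\le\sum\mu_i$. As $e_i\le2$, we have $\mu_i(e_i-\mu_i)\le e_i-\mu_i$ for each $i$. Summing, we get $\sum\mu_ie_i\le x+r$, that is,
\[
k\ge amL^2-x-r .
\]
Now $m^2L^2\ge66$ and $L^2\ge4$. For $x=4,6,8,\dots,18$ this gives respectively
\[
amL^2-x\ge16,\ 18,\ 16,\ 20,\ 24,\ 28,\ 24,\ 18 .
\]
Hence $x\in\{4,8\}$, $r\ge1$ and $k\ge14$. But $r\ge1$ implies $k\le e\le x+r\le10$, a contradiction.
\end{proof}

\begin{cor}\label{cor:20}
In the situation of Lemma \ref{lem:surface}, if $c(D_Y)\le20$, then $Y\to S$ is birational.
\end{cor}

\begin{proof}
It suffices to exclude \eqref{eq:hodge}, where $c(D)\le20$. If $h^0(D)=1$, then $d=c(D)\le20$, and $d^2\ge46\max\{1,d-1\}$ is false. Otherwise $2c(D)-d\ge13$, so $d\le27$. Then \eqref{eq:hodge} gives $2d^2\ge(d+11)(66-d)$, that is, $3d^2-55d-726\ge0$. This is false for $0\le d\le27$.
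\end{proof}

\begin{prop}\label{prop:segre}
Every line subbundle of $f^*T_S$ has degree at most $-12$.
\end{prop}

\begin{proof}
A line subbundle of degree $-s$, with $s\le11$, defines a lift $u$ of $f$ to the bundle of lines in $T_S$, with $\deg B=2s$. Put $\beta=\deg(K-B)\ge2g-24$. Then $16(\beta-g)>\beta$, so Lemma \ref{lem:split} applies and gives $h^0(N_u/M)\le11$. Lemma \ref{lem:int} yields a surface $Y$ with $c(D_{\widetilde Y})\le11$, and $Y\to S$ is birational by Corollary \ref{cor:20}.

So $Y$ is defined by a section of $T_S(aL)\simeq\Omega^1_S(aL)$ with isolated zeros, and $a\ge1$. Let $\widetilde Y\to S$ be the minimal sequence of point blow--ups that makes the ideal of these zeros invertible, say equal to $\O(-\sum\mu_iE_i)$. With $x=a^2L^2$ we have
\[
s=aL\cdot\Gamma-\sum\mu_ie_i,\qquad \sum\mu_i^2=c_2(T_S(aL))=24+x .
\]
Since $\Cliff(C)\ge13$, the divisor $D_{\widetilde Y}$ does not move. So its degree $e$ equals $c(D_{\widetilde Y})$. Thus $e\le11$, and also $e\le h^0(\Omega^1_S(aL))-1$ by \eqref{eq:c}.

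If $x\le24$, then either $a=1$ and $p\le13$, or $a=2$ and $p\in\{3,4\}$. The number $h^0(\Omega^1_S(L))$ is the codimension in $\M_p$ of the locus of smooth hyperplane sections. By the results of Mori and Mukai (see \cite{MM,Mu} and \cite[\S5]{Be}), it is $0$ for $p\le9$, and it is $1,0,3,4$ for $p=10,11,12,13$. The Euler and conormal sequences give $h^0(\Omega^1_S(2L))=6$ for $p=3$ and $10$ for $p=4$. So one of the following holds:
\[
x\ge26,\ e\le11;\qquad x=24,\ e\le9;\qquad x\ge16,\ e\le5 .
\]
By \eqref{eq:cs} we have $s\ge\sqrt{x(66+e)}-\sqrt{2e(24+x)}$, and this bound increases with $x$. In the three cases it is at least $\sqrt{2002}-\sqrt{1100}$, $\sqrt{1800}-\sqrt{864}$ and $\sqrt{1136}-20$. Each of these exceeds $11$, a contradiction.
\end{proof}

\section{Ribbons along the fibers of the moduli map}\label{S:ribbons}

The \emph{ribbon} of $(S,f,\sigma)$ is the class $\epsilon\in H^1(-2K)=H^0(3K)^*$ of the extension
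\[
0\to T_C\to f^*T_S\to K\to0 .
\]
Replacing $\sigma$ by $\lambda\sigma$ replaces $\epsilon$ by $\lambda^{-1}\epsilon$. The tangent space to the Severi variety of $S$ is $H^0(K)$, and on it the differential of $\psi$ is the multiplication $H^0(K)\to H^1(T_C)$ by $\epsilon$.

We say that a class in $H^0(3K)^*$ is \emph{supported on} an effective divisor $D$ if it vanishes on $H^0(3K-D)$. Equivalently, the inclusion $K-D\to K$ lifts to the corresponding extension. By Proposition \ref{prop:segre}, $\epsilon$ is not supported on any divisor of degree at most $11$.

\begin{lemma}\label{lem:schiffer}
Let $(S',f')$ be another generic pair in the same component, with the same curve $C$. Suppose that, for some choice of $\sigma$ and $\sigma'$, the difference $\epsilon-\epsilon'$ of the ribbons is supported on a divisor $D$ of degree at most $11$. Then there is an isomorphism $S\to S'$ carrying $f$ to $f'$.
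\end{lemma}

\begin{proof}
Let $u=(f,f')$. The diagonal map $K-D\to K\oplus K$ lifts to $N_u$ in \eqref{eq:pair}; let $M$ be the saturation of the lift. Then $N_u/M$ contains $f^*T_S$ with colength at most $11$, so it has no sections by Proposition \ref{prop:segre}. Thus $H^0(N_u)=H^0(M)$.

Let $\kk$ be generated by $\kk_S$ and $\kk_{S'}$, so that $\td(u/\kk)\ge g-19\ge2$. By (ii), the closure of $u(C)$ over $\kk$ is a surface $Y$ dominating $S$. Since $M$ maps to the diagonal, the rational function $\sigma'/\sigma$ on $Y$ is constant along $u(C)$. Up to a scalar this function is defined over $\kk$. If it were non--constant, $u(C)$ would be a component of one of its fibers, and $\td(u/\kk)$ would be at most $1$.

So $\sigma=\sigma'$ on $Y$, and $\kk=\kk_S$ by Lemma \ref{lem:count}. By Lemma \ref{lem:surface}, $Y$ is birational to a $K3$ surface. By indecomposability both of its projections are birational.
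\end{proof}

Let $\V$ be the component containing $(S,\Gamma)$. \emph{Until the end of \S\ref{S:linear} we assume, aiming at a contradiction, that $\psi$ is not generically finite on $\V$.}

Let $F$ be the component through $(S,f)$ of the fiber of $\psi$ over $C$. It parametrizes pairs $(S_t,f_t)$ with $f_t:C\to S_t$, it has positive dimension, and its very general point is a generic pair. Since $H^0(f^*T_S)=0$, the map $F\to\K_p$ is generically finite onto its image.

Let $T\subset H^1(T_C)$ be the tangent space to $\psi(\V)$ at $C$, and let $P\subset H^0(3K)^*$ be the span of the ribbons of the points of $F$. Then
\begin{equation}\label{eq:P}
P\cdot H^0(K)\subseteq T,\qquad \dim T\le g+18 .
\end{equation}
The annihilator $W\subset H^0(2K)$ of $T$ is non--zero. Let $\mathfrak D$ be the finite set of effective divisors of degree at most $11$, including $0$, that are contained in the base divisor of $W$.

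Suppose that $\eta\in P$ is supported on a divisor $D$ of degree at most $11$, and take $D$ minimal. Then $D\in\mathfrak D$. Indeed, $H^0(K)\to H^0(K|_D)$ is surjective by Proposition \ref{prop:gon}. By the minimality of $D$, the space $\eta\cdot H^0(K)$ therefore consists of all functionals vanishing on $H^0(2K-D)$. So $W\subset H^0(2K-D)$.

For $D\in\mathfrak D$, let $P_D$ be the image of $P$ in $H^0(3K-D)^*$. By Lemma \ref{lem:schiffer}, the ribbon defines a rational map $F\dashrightarrow\PP(P_D)$ which is birational onto its image. In particular $\dim P_D\ge2$. We say that $F$ is \emph{linear} if $\dim P_D=2$ for some $D\in\mathfrak D$.

\section{Linearity of the fibers}\label{S:nonlinear}

For a vector bundle $E$ on $C$ put
\[
\gamma(E)=\deg E-2h^0(E)+2\rk E=(g+1)\rk E-h^0(E)-h^1(E).
\]
Up to a factor this is the usual Clifford index of $E$ (cf.\ \cite{LN}). It is invariant under $E\mapsto E^*\otimes K$, and $\gamma(E)\ge\gamma(E')+\gamma(E/E')$ for every subbundle $E'$.

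A \emph{subpencil} of $E$ is a line subbundle with at least two independent sections. We use the following lemma of Paranjape and Ramanan \cite{PR}. If $E$ has rank $2$, has no subpencil, and $h^0(E)=j+2$, then
\begin{equation}\label{eq:PR}
h^0(\det E)\ge2j+1 .
\end{equation}
It holds because the kernel of $\wedge^2H^0(E)\to H^0(\det E)$ contains no non--zero decomposable vector.

\begin{prop}\label{prop:linear}
The fiber $F$ is linear.
\end{prop}

\begin{proof}
Suppose not. Choose three points $(S_i,f_i)$ of $F$ which are generic and independent over a smallest field of definition of $C$. Their ribbons span a $3$--dimensional space $P'$ which injects in $P_D$ for every $D\in\mathfrak D$. So no non--zero element of $P'$ is supported on a divisor of degree at most $11$. Consider the universal extension
\[
0\to T_C\to N\to K\otimes P'\to0,
\]
and put $G=N^*\otimes K$. Both bundles have rank $4$ and determinant $2K$. By \eqref{eq:P} and Riemann--Roch,
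\[
h^0(N)=h^0(G)\ge2g-18,\qquad\gamma(N)\le40 .
\]

\noindent{\bf Step 1: Line subbundles.} We claim that a line subbundle $M$ of $N$ or $G$ with $h^1(M)\le1$ has degree at most $2g-14$.

If $M\subset N$ has positive degree, it maps non--trivially to $K\otimes P'$. Since $h^0(K-M)\le1$, we have $M=K-D$, and the map is the natural inclusion in $K\otimes\eta$ for some non--zero $\eta\in P'$. Then $\eta$ is supported on $D$, so $\deg D\ge12$. If $M\subset G$, then $K-M$ is a quotient of $N$. As $N$ is generated by its subbundles $f_i^*T_{S_i}$, Proposition \ref{prop:segre} gives $\deg(K-M)\ge12$. This proves the claim.

Together with $\Cliff(C)\ge13$, it shows that every line subbundle $M$ of $N$ or $G$ of degree at least $12$ satisfies
\begin{equation}\label{eq:M}
\gamma(M)\ge12,\qquad h^0(M)\le g-12 .
\end{equation}

\noindent{\bf Step 2: A maximal subbundle of rank two.} Let $E\subset N$ be a rank $2$ subbundle of maximal degree. By the theorem of Mukai and Sakai \cite{MS}, the slopes satisfy $\mu(N/E)-\mu(E)\le g$, so $\deg E\ge g-2\ge32$. The bundle $E'=(N/E)^*\otimes K$ is a rank $2$ subbundle of maximal degree of $G$. We have $\det E'=\det E$ and $\gamma(E)+\gamma(E')\le40$. Let $E_0\subset N_0$ be one of the inclusions $E\subset N$, $E'\subset G$, chosen so that $\gamma(E_0)\le20$.

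Let $M\subset E_0$ be a line subbundle of degree at least $12$. By \eqref{eq:M}, the rank $3$ bundle $N_0/M$ has at least $g-6\ge28$ sections, so it has a non--zero section vanishing at $9$ points. The maximality of $E_0$ gives $\deg(E_0/M)\ge9$. On the other hand $\gamma(E_0/M)\le8$. Therefore
\begin{equation}\label{eq:quot}
h^1(E_0/M)\le1\qquad\text{and}\qquad\deg(E_0/M)\ge2g-10 .
\end{equation}

Put $Q=E_0$ if $\deg E_0\le2g-2$, and $Q=E_0^*\otimes K$ otherwise. Then $Q$ has no subpencil. Indeed, a subpencil $A$ has degree at least $16$. In the first case $M=A$ violates the second inequality in \eqref{eq:quot}. In the second case the kernel $M$ of $E_0\to K-A$ has degree greater than $16$ and violates the first.

Put $H=\det Q$ and $h^0(Q)=j+2$. Then $\deg H\le20+2j$, and $h^0(H)\ge2j+1$ by \eqref{eq:PR}. By Riemann--Roch, $h^0(K-H)\ge g-20$. If $j\ge1$, then $13\le\gamma(H)\le20-2j$. So in any case $j\le3$ and $\deg H\le26$. As $\deg E_0\ge32$, we must have $Q=E_0^*\otimes K$. We have shown that
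\[
\det E=2K-H,\qquad\deg H\le26,\qquad h^0(K-H)\ge g-20 .
\]

\noindent{\bf Step 3: A surface in $S_1\times S_2$.} The subbundle of $N$ generated by $f_1^*T_{S_1}$ and $f_2^*T_{S_2}$ is isomorphic to the normal bundle $N_u$ of $u=(f_1,f_2)$, and $N/N_u\simeq K$. The map $E\to N/N_u$ is non--zero. Otherwise $N_u/E$ would be a line bundle of negative degree, against Proposition \ref{prop:segre}. So its kernel is a line subbundle $M\subset N_u$ containing $K-H$. Thus $h^0(M)\ge g-20\ge14$. Having positive degree, $M$ maps non--trivially to $N_{f_1}$ and to $N_{f_2}$.

The bundle $N_u/M$ has determinant $K-M$, and it contains $f_1^*T_{S_1}$ with colength at most $26$. By Proposition \ref{prop:segre} its line subbundles have degree at most $14$, so it has no subpencil. Now \eqref{eq:PR} and $\Cliff(C)\ge13$ give $h^0(N_u/M)\le5$.

Let $\kk$ be generated by $\kk_{S_1}$ and $\kk_{S_2}$. We claim that $U_\kk=H^0(N_u)$. Near our two pairs, $\V$ maps smoothly to $\psi(\V)$, and together they form a generic point of a component of the fiber product of $\V$ with itself over $\psi(\V)$. By generic smoothness, the fiber through this point of the map to $\K_p\times\K_p$ is smooth. Its tangent space is
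\[
\{(s_1,s_2)\in H^0(K)^{\oplus 2}:\ \epsilon_1s_1=\epsilon_2s_2\}=H^0(N_u),
\]
where $\epsilon_i$ is the ribbon of $f_i$. This proves the claim.

Lemma \ref{lem:int} now gives a surface $Y\subset S_1\times S_2$ containing $u(C)$, with $c(D_{\widetilde Y})\le20$. By Corollary \ref{cor:20}, $Y\to S_1$ is birational. A $K3$ surface cannot dominate the curve $f_2(C)$, so $Y$ dominates $S_2$, and it does so birationally by indecomposability. Hence $(S_1,f_1)\simeq(S_2,f_2)$, contradicting the independence of their ribbons.
\end{proof}

\section{Linear fibers and Fano threefolds}\label{S:linear}

Fix $D\in\mathfrak D$ with $\dim P_D=2$, and a basis $\eta_0,\eta_1$ of $P_D$. Then $F$ is birational to $\PP(P_D)=\PP^1$, and $[C]$ has transcendence degree $18+g$. For general $t$, let $(S_t,f_t,\sigma_t)$ be the unique triple whose ribbon has image $\eta_0+t\eta_1$ in $P_D$. Let $\pi:\X\to\PP^1$ be a smooth projective model of the family of the $S_t$. This family is not isotrivial.

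\begin{lemma}\label{lem:neg}
For every $\nu\ge1$, the line bundle $\pi_*\omega_\X^{\otimes\nu}$ has degree at most $-\nu$.
\end{lemma}

\begin{proof}
We claim that if $h(t)(\sigma_t\wedge dt)^{\otimes\nu}$ is regular near $\pi^{-1}(t_0)$, where $t_0\ne\infty$, then $h$ is regular at $t_0$. This suffices. Indeed, in the chart $t'=1/t$ the form with ribbon $t'\eta_0+\eta_1$ is $\sigma'=t\sigma_t$, and $\sigma_t\wedge dt=-\sigma'\wedge dt'/t'$. So the claim, applied in both charts, embeds $\pi_*\omega_\X^{\otimes\nu}$ in $\O(-\nu)$.

To prove the claim we let $C$ move. Spreading out over $\overline\QQ$, we obtain a smooth variety $Z$, \'etale over an open subset of $\psi(\V)$, over which $C$, $D$, $\eta_0$ and $\eta_1$ extend. Our curve is the fiber over a generic point $z\in Z$. We also obtain a dense open subset $\Omega\subset Z\times\mathbb A^1$ with an \'etale map to $\V$, whose fiber over $z$ parametrizes the triples $(S_t,f_t,\sigma_t)$.

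After shrinking $\Omega$ and making an \'etale base change on $Z$, we may assume that the polarized surfaces over $\Omega$ have no automorphisms, and that the complement of $\Omega$ is a disjoint union of sections. The claim is clear if $(z,t_0)\in\Omega$. Otherwise, adding a multiple of $\eta_1$ to $\eta_0$, we may assume that $t_0=0$ and that the section through $(z,0)$ is $\{t=0\}$.

At a point of $\Omega$, the tangent space to the fiber of $\Omega\to\K_p$ is $H^0(K)$. For $s\in H^0(K-D)$, the corresponding vector has component $(\eta_0+t\eta_1)s$ along $Z$, and this is regular across $t=0$. Its component along $\mathbb A^1$ is a linear form $\ell(s)$, whose coefficients are rational functions on $Z\times\mathbb A^1$. Since $h^0(K-D)\ge2$, the kernel of $\ell$ has a non--zero rational section $s$, defined over $\overline\QQ$. After multiplying by a power of $t$, we may assume that $s$ is regular and non--zero at $(z,0)$. It defines a vector field which is regular near $(z,0)$, annihilates $t$, and is tangent to the fibers of $\Omega\to\K_p$.

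Flowing $\{z\}\times\mathbb A^1$ along this field for time $v$ gives a holomorphic map from a small bidisc, with coordinates $(v,t)$, to $Z\times\mathbb A^1$. Let $\mathcal C$ be the induced smooth family of curves over the bidisc. For $t\neq0$ the polarized surface over $(v,t)$ is uniquely isomorphic to $S_t$. So we get a holomorphic map
\[
\Phi:\mathcal C\setminus\{t=0\}\longrightarrow\X
\]
commuting with $t$. It is meromorphic along $\{t=0\}$. Indeed, let $\mathcal S$ be a projective completion of the universal surface over the automorphism--free part of $\K_p$. The map $\mathcal C\dashrightarrow\mathcal S\times\PP^1$ is induced by a rational map, hence is meromorphic, and $\X\dashrightarrow\mathcal S\times\PP^1$ is birational onto its image.

Therefore a regular pluricanonical form near $\pi^{-1}(0)$ pulls back to a holomorphic one on $\mathcal C$. Along $v=0$ we have
\[
\Phi^*(\sigma_t\wedge dt)=\pm\, s(z,t)\wedge dv\wedge dt ,
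\]
by the definition of the isomorphism $N_{f_t}\simeq K$. So $h(t)s(z,t)^{\otimes\nu}$ is holomorphic at $t=0$. As $s(z,0)\ne0$, the claim follows.
\end{proof}

The use of the minimal model program in the next lemma follows Alexeev \cite{Al}. For the general facts we refer to \cite{KM}.

\begin{lemma}\label{lem:fano}
The threefold $\X$ is birational to a Fano threefold $Y$ with Gorenstein terminal singularities, on which the $S_t$ form a pencil in $|-K_Y|$ with smooth general member. Moreover, a positive multiple of $K_\X+S_t$ is effective.
\end{lemma}

\begin{proof}
Let $\X'\to\PP^1$ be a relative minimal model. Its canonical class is relatively nef and trivial on the generic fiber. By Zariski's lemma, $K_{\X'}\sim_\QQ-aS_t$ for some $a\in\QQ$, and $a\ge1$ by Lemma \ref{lem:neg}.

Run the minimal model program on $\X'$. It ends with a Mori fiber space $Y\to Y_0$, with $Y$ terminal and $\QQ$--factorial. Let $S_Y$ be the strict transform of a very general $S_t$. The pair $(\X',S_t)$ is canonical, and $K_{\X'}+S_t\sim_\QQ(1-1/a)K_{\X'}$ with $1-1/a\ge0$. So no discrepancy of the pair decreases along the program, and $(Y,S_Y)$ is canonical.

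By adjunction, $S_Y$ is normal with Du Val singularities, and $K_{S_Y}\sim_\QQ(1-a)S_Y|_{S_Y}$. The class $K_{S_Y}$ is effective, because $S_Y$ is birational to $S_t$. The class $S_Y|_{S_Y}$ is effective, because $S_Y$ moves. Hence $K_{S_Y}\sim0$ and $(a-1)S_Y|_{S_Y}\sim_\QQ0$. The minimal resolution of $S_Y$ is then $S_t$, which has Picard number one, so $S_Y\simeq S_t$.

Since $S_Y$ moves and is not uniruled, it dominates $Y_0$. So $\dim Y_0\neq1$. If $\dim Y_0=2$, then $S_Y\to Y_0$ has degree $2/a\le2$. Degree $1$ would make the family isotrivial, and degree $2$ would give an involution of $S_t$. So $Y_0$ is a point, $S_Y$ is ample, and $a=1$. This proves the last assertion.

The divisor $S_Y$ is Cartier. Indeed, take its index one cover at a singular point of $Y$ lying on it. This cover is \'etale off the point and terminal. The inverse image of $S_Y$ is Cartier, hence Cohen--Macaulay, so its punctured germ is connected. As the punctured germ of $S_Y$ is simply connected, the cover has degree one. Finally $H^1(K_Y)=H^2(\O_Y)^*=0$, so $\sigma_t$ lifts to a section of $K_Y+S_Y\sim_\QQ0$. Thus $-K_Y\sim S_Y$.
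\end{proof}

\begin{prop}\label{prop:33}
Under the assumptions of this section, $g\le33$.
\end{prop}

\begin{proof}
We first show that $Y$ and its pencil are defined over a field $\kk$ of transcendence degree at most $51$.

By Namikawa \cite{Na}, a Fano threefold with Gorenstein terminal singularities has unobstructed deformations and is smoothable. Anticanonical pencils extend to all small deformations, since $H^1(-K_Y)=0$. So the stack of Fano threefolds with an anticanonical pencil is smooth at our point, and we may compute its dimension at a nearby smooth $Y'$. For very general $Y'$, the group $\operatorname{Pic}(Y')$ injects in $\operatorname{Pic}(S_t)$, by the Lefschetz theorem and specialization. So $Y'$ has Picard number one.

Write $(-K_{Y'})^3=2n-2$. This is the square of a positive multiple of $L$, so $n\ge3$. Riemann--Roch gives
\[
h^0(-K_{Y'})=n+2,\qquad h^1(T_{Y'})-h^0(T_{Y'})=18+h^{1,2}(Y')-n .
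\]
The pencils depend on $2n$ parameters, so the stack has dimension $18+n+h^{1,2}(Y')$. By the classification of smooth Fano threefolds of Picard number one \cite[\S12.2]{IP}, the pairs $(n,h^{1,2})$ with $n\ge3$ are the following:
\begin{itemize}
\item index $4$ and $3$: $(33,0)$, $(28,0)$;
\item index $2$: $(5,21)$, $(9,10)$, $(13,5)$, $(17,2)$, $(21,0)$;
\item index $1$: $(3,30)$, $(4,20)$, $(5,14)$, $(6,10)$, $(7,7)$, $(8,5)$, $(9,3)$, $(10,2)$, $(12,0)$.
\end{itemize}
So the dimension is at most $18+33=51$.

Our point has finite automorphism group. Indeed, a connected group of automorphisms preserves each member of the non--isotrivial pencil, and it acts trivially on a $K3$ surface. Hence the transcendence degree of the point is at most the dimension of the stack, as asserted.

We may now replace $\X\to\PP^1$ by a smooth model defined over $\kk$; the last assertion of Lemma \ref{lem:fano} holds for any such model. A rational curve $R$ through a point of $\X$ generic over $\kk$ is free. So $K_\X\cdot R\le-2$ and $(K_\X+S_t)\cdot R\ge0$, and $R$ is not a section of $\pi$.

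Let $\Theta\subset\X$ be the surface swept out by the curves $f_t(C)$. It is covered by the sections $t\mapsto f_t(x)$, for $x\in C$. So a dense open subset of $\Theta$ lies in the countable union of the surfaces defined over $\kk$, and $\Theta$ is one of them. As $\Theta$ is birational to $C\times\PP^1$, the curve $C$ is defined over $\kk$. Therefore $18+g\le51$.
\end{proof}

\section{Generic finiteness of the moduli map}\label{S:end}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Proposition \ref{prop:33} contradicts the assumption $g\ge34$. So $\psi$ is generically finite on every component with $p\ge3$ and $g\ge34$ whose generic pairs are indecomposable.

Now let $\V$ be any component with $g\ge34$ on which $\psi$ is not generically finite. Let $(S,f)$ be a generic pair of $\V$, and let $(\Sigma,u)$ and $\varphi$ be as in Lemma \ref{lem:red}. The two pairs have the same curve $C$, whose modulus has transcendence degree less than $19+g$. So $\psi$ is not generically finite on the component of $(\Sigma,u)$ either. Therefore the ample generator $L'$ of $\operatorname{Pic}(\Sigma)$ satisfies $L'^2=2$.

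If $u(C)\in|m'L'|$, then $m'^2+1\ge34$, so $m'\ge6$. Finally $mL=m'\varphi_*L'$, so $m'$ divides $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part $(A)$ follows from Theorem \ref{thm:alt} and, for $m\ge6$, from the theorem of \cite{KK} stated in the introduction.

For part $(B)$, the variety $\V_{3,4,\delta}$ is non--empty for $0\le\delta\le33$, by Chen's theorem on nodal rational curves \cite{Ch} and the independent smoothing of nodes. If $(S,\Gamma)$ is general in one of its components, then $\Gamma\subset\PP^3$ is the base curve of a pencil of quartics containing $S$. The smooth members of this pencil give a connected family of points of $\V_{3,4,\delta}$ with the same image in $\M_g$. For $g\ge2$ only finitely many projectivities preserve $\Gamma$, so this family is not constant. Hence the general fiber of $\psi$ has positive dimension on every component.
\end{proof}

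\begin{thebibliography}{CFGK}

\bibitem[Al]{Al} V.~Alexeev, \emph{General elephants of $\QQ$-Fano $3$-folds}, Compositio Math. \textbf{91} (1994).

\bibitem[Be]{Be} A.~Beauville, \emph{Fano threefolds and $K3$ surfaces}, in: The Fano Conference, Univ. Torino, 2004.

\bibitem[BM]{BM} A.~Beauville, J.-Y.~M\'erindol, \emph{Sections hyperplanes des surfaces $K3$}, Duke Math. J. \textbf{55} (1987).

\bibitem[BL]{BL} A.~Bruno, M.~Lelli-Chiesa, \emph{Irreducibility of Severi varieties on $K3$ surfaces}, arXiv:2112.09398.

\bibitem[Ch]{Ch} X.~Chen, \emph{Rational curves on $K3$ surfaces}, J. Algebraic Geom. \textbf{8} (1999).

\bibitem[CD]{CD} C.~Ciliberto, Th.~Dedieu, \emph{$K3$ curves with index $k>1$}, arXiv:2012.10642.

\bibitem[CDS]{CDS} C.~Ciliberto, Th.~Dedieu, E.~Sernesi, \emph{Wahl maps and extensions of canonical curves and $K3$ surfaces}, J. Reine Angew. Math. \textbf{761} (2020).

\bibitem[CFGK]{CFGK} C.~Ciliberto, F.~Flamini, C.~Galati, A.~L.~Knutsen, \emph{Moduli of nodal curves on $K3$ surfaces}, Adv. Math. \textbf{309} (2017); arXiv:1502.07378.

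\bibitem[CLM]{CLM} C.~Ciliberto, A.~F.~Lopez, R.~Miranda, \emph{Classification of varieties with canonical curve section via Gaussian maps on canonical curves}, Amer. J. Math. \textbf{120} (1998).

\bibitem[CM]{CM} M.~Coppens, G.~Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. \textbf{78} (1991).

\bibitem[DS]{DS} Th.~Dedieu, E.~Sernesi, \emph{Equigeneric and equisingular families of curves on surfaces}, Publ. Mat. \textbf{61} (2017).

\bibitem[FKPS]{FKPS} F.~Flamini, A.~L.~Knutsen, G.~Pacienza, E.~Sernesi, \emph{Nodal curves with general moduli on $K3$ surfaces}, Comm. Algebra \textbf{36} (2008).

\bibitem[Gr]{Gr} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984).

\bibitem[GL]{GL} M.~Green, R.~Lazarsfeld, \emph{Special divisors on curves on a $K3$ surface}, Invent. Math. \textbf{89} (1987).

\bibitem[Ha]{Ha} M.~Halic, \emph{Modular properties of nodal curves on $K3$ surfaces}, arXiv:0911.5474.

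\bibitem[Hu]{Hu} D.~Huybrechts, \emph{Lectures on $K3$ surfaces}, Cambridge Univ. Press, 2016.

\bibitem[IP]{IP} V.~A.~Iskovskikh, Yu.~G.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[KK]{KK} I.~Karzhemanov, G.~Konovalov, \emph{Rational maps and $K3$ surfaces}, arXiv:1910.06655.

\bibitem[Ke]{Ke} M.~Kemeny, \emph{The moduli of singular curves on $K3$ surfaces}, J. Math. Pures Appl. \textbf{104} (2015); arXiv:1401.1047.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LN]{LN} H.~Lange, P.~E.~Newstead, \emph{Lower bounds for Clifford indices in rank three}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011).

\bibitem[MM]{MM} S.~Mori, S.~Mukai, \emph{The uniruledness of the moduli space of curves of genus $11$}, Lecture Notes in Math. \textbf{1016}, Springer, 1983.

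\bibitem[Mu]{Mu} S.~Mukai, \emph{Fano $3$-folds}, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. \textbf{179}, 1992.

\bibitem[MS]{MS} S.~Mukai, F.~Sakai, \emph{Maximal subbundles of vector bundles on a curve}, Manuscripta Math. \textbf{52} (1985).

\bibitem[Na]{Na} Y.~Namikawa, \emph{Smoothing Fano $3$-folds}, J. Algebraic Geom. \textbf{6} (1997).

\bibitem[PR]{PR} K.~Paranjape, S.~Ramanan, \emph{On the canonical ring of a curve}, in: Algebraic geometry and commutative algebra, Vol.~II, Kinokuniya, 1988.

\end{thebibliography}

\end{document}
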